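\documentclass[aps,pra,reprint,nofootinbib,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hinv}{H_{\rm inv}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Imaginary magnetic fields for ultracold atoms with minimal loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a scheme that produces a uniform imaginary magnetic field for ultracold atoms with no adiabatic approximation and with the least possible atom loss. In the Raman scheme of Alminas, Burba, and Juzeli\=unas, the surviving fraction is exponentially small in the dressed-state gap. We prove that, at fixed field and optical wavenumber, this is true of every passive dressed-state scheme. We then show that a saddle potential and one shaped light pulse reproduce the propagator in the imaginary field exactly, on an adjustable window of phase space. No quantum operation has a better trade-off between fidelity and survival, even if it is tested only on Gaussian wavepackets. For such packets the optimal surviving fraction is a power of the infidelity, and we determine the exponent. A second, time-independent scheme uses Doppler-selective removal to reach the lowest loss rate allowed in continuous operation.
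\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

When particles can escape from a quantum system, those that remain evolve under a non-Hermitian Hamiltonian~\cite{Ashida2020,Bergholtz2021}. An attenuation that depends on the direction of motion acts as an imaginary vector potential~\cite{Hatano1996}. Such a potential amplifies some states and damps others. A passive system, meaning one without gain, can imitate it only on top of a background loss, and this loss decides whether any signal is left to measure.

For ultracold atoms, real gauge fields are obtained from adiabatically followed dressed states~\cite{Dalibard2011,Lin2009} or from periodic driving~\cite{Sorensen2005,Goldman2014}. Tao \emph{et al.} added spin-dependent removal to Raman dressing and observed a constant imaginary vector potential~\cite{Tao2025}. Imaginary and complex magnetic fields have been analyzed on lattices~\cite{Ozawa2024} and in the continuum~\cite{MontagLandau}, and they can arise from non-Hermitian adiabatic potentials~\cite{MontagGeometry}. Driven realizations of other non-Hermitian models were proposed in Refs.~\cite{Guo2026,Liang2026}.

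The closest earlier work is that of Alminas, Burba, and Juzeli\=unas~\cite{ABJ}. They designed a four-level scheme whose adiabatic limit is a uniform imaginary magnetic field, and they solved the resulting Gaussian dynamics. Their background loss rate is proportional to the dressed-state gap. The limit in which the scheme becomes accurate is therefore one in which no atoms survive. The normalized fidelity, by which they test the scheme numerically, does not register this loss.

Here, we determine how much loss the field requires and construct schemes that lose no more. The main scheme uses one long-lived internal state and a pulsed absorber. It is exact on a window of phase space, and it attains the whole optimal curve of fidelity against survival. For the launched wavepacket of Ref.~\cite{ABJ}, evolved for two inverse recoil frequencies, it keeps more than $15\%$ of the atoms at a fidelity above $99\%$. With a gap ten times the Doppler shift, the adiabatic scheme keeps a fraction below $10^{-8}$.

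Several ingredients are known. The pulse sequence is a spatial filter in matter-wave Fourier optics~\cite{Shvarchuck2002,Murthy2014}, and it rests on an exact splitting of a quadratic propagator, a technique developed in general in Ref.~\cite{Bernier2021}. Saturated filters were shown to be optimal among energy-preserving operations by Chiribella and Yang~\cite{Chiribella2017}. Momentum-selective loss through the Doppler effect was proposed by W\"uster and El-Ganainy~\cite{Wuster2017}. Mastiukova studied the minimal loss of lattice models with local reservoirs~\cite{Mastiukova2026}.

Section~\ref{sec:model} bounds the loss of adiabatic schemes, introduces the pulsed scheme, and states its optimality. Section~\ref{sec:gauss} treats Gaussian wavepackets, and Sec.~\ref{sec:static} presents the time-independent scheme. Finite pulse durations are considered in Sec.~\ref{sec:validity}, and we conclude in Sec.~\ref{sec:conclusions}. The proofs are in the appendices. All quoted numbers come from closed formulas, and no simulations are used.

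\section{Model}
\label{sec:model}

\subsection{Target Hamiltonian and loss threshold}
\label{sec:target}

We consider noninteracting atoms of mass $m$ in the $xy$ plane. The vector potential $\mathbf A=\ii\Bcal x\,\mathbf e_y$, with $\Bcal>0$, gives the target Hamiltonian
\begin{equation}
H=\frac{p_x^2+(p_y-\ii\Bcal x)^2}{2m}
=\Hinv+\frac{p_y^2}{2m}-\ii\omega xp_y,
\label{eq:H}
\end{equation}
where $\omega=\Bcal/m$ and $\Hinv=p_x^2/(2m)-m\omega^2x^2/2$. Its propagator is denoted by $U(t)$.

An experiment implements $H-\ii\hbar\Gamma_0/2$, where $\Gamma_0$ is the background loss rate. Atoms are then removed at the rate
\begin{equation}
\gamma(x,p_y)=\Gamma_0+2\omega xp_y/\hbar .
\label{eq:gamma}
\end{equation}
Since $x$ and $p_y$ commute, we may regard the wavefunction as a function of these two variables. The rate $\gamma$ is unbounded below, so no passive system realizes it on the whole plane. We ask that it be realized on the \emph{window}
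\begin{equation}
xp_y\ge-\Lambda .
\label{eq:window}
\end{equation}
For $\Lambda=LP$ the window contains the rectangle $|x|\le L$, $|p_y|\le P$. A state concentrated near $xp_y=-\Lambda$ must not grow in norm, and hence
\begin{equation}
\Gamma_0\ge\Gamma_*=2\omega\Lambda/\hbar .
\label{eq:threshold}
\end{equation}
This is the usual numerical-range condition for passivity; see Ref.~\cite{Mastiukova2026} and the references there.

\subsection{Loss in adiabatic schemes}
\label{sec:adiabatic}

In Ref.~\cite{ABJ} the field is $\Bcal=\hbar k_R\eta$, where $2\hbar k_R$ is the Raman momentum transfer and $\eta$ sets the gradient of the differential loss. The gap is $\hbar\Omega_0$, and the removal rates are nonnegative on $|x|\le L$ only if $\Gamma_0\ge\Omega_0\eta L$. With $\Lambda=LP$ this reads
\begin{equation}
\frac{\Gamma_0}{\Gamma_*}\ge\frac{\Omega_0}{2k_RP/m}.
\label{eq:ratio}
\end{equation}
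The right-hand side is the gap divided by the largest Doppler shift. Adiabatic following requires this very ratio to be large.

More levels or different couplings do not remove the growth of the loss with the gap. Let $V(\mathbf r)$ be any passive coupling matrix, so that $\ii(V-V^\dagger)\ge0$. Let $\varepsilon$ be a simple eigenvalue, with decay rate $\Gamma=-2\im\varepsilon/\hbar$ and with right and left eigenvectors normalized by $\langle\chi|\chi\rangle=\langle\chi^{\rm L}|\chi\rangle=1$. Along a given direction, the geometric vector potential is $A=\ii\hbar\langle\chi^{\rm L}|\partial\chi\rangle$.

With $P_\perp=\one-|\chi\rangle\langle\chi|$, we define the gap $\hbar\Omega_{\rm g}$ as the smallest singular value of $P_\perp(V-\varepsilon)$ on the range of $P_\perp$. For two levels it is the distance between the complex eigenvalues. Let $k_{\rm d}$ be an upper bound on $\|P_\perp\partial\chi\|$, typically an optical wavenumber. Appendix~\ref{app:adiabatic} proves the sharp inequality
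\begin{equation}
\Gamma\ge\Omega_{\rm g}\left[\sqrt{1+\left(\frac{\im A}{\hbar k_{\rm d}}\right)^2}-1\right].
\label{eq:nogo}
\end{equation}
If the field is uniform on a disk of radius $R$, Stokes' theorem gives $|\im A|\ge\Bcal R/2$ somewhere on its boundary. At fixed $\Bcal$, $R$, and $k_{\rm d}$, the uniform background loss of any dressed-state scheme thus diverges at least linearly with the gap.

\subsection{Pulsed coupling scheme}
\label{sec:pulsed}

We keep the atoms in a single internal state $|g\rangle$ and choose an arbitrary time interval $\tau$. A static saddle potential expels them along $x$ and confines them along $y$:
\begin{equation}
H_0=\Hinv+H_y,\qquad
H_y=\frac{p_y^2}{2m}+\frac{m\Omega_y^2y^2}{2},
\label{eq:H0}
\end{equation}
with $\Omega_y=\pi/\tau$. At the midpoint of each interval, a short light pulse multiplies the wavefunction by $M=\ee^{-\ii Q/\hbar}$, where
\begin{equation}
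Q(x,y)=\frac{\sinh\omega\tau}{\omega}\,\frac{m\Omega_y^2y^2}{2}
-\ii\theta\,(\Lambda+m\Omega_yxy)_+ .
\label{eq:Q}
\end{equation}
Here $\theta=2\sinh(\omega\tau/2)$ and $u_\pm=\max(\pm u,0)$. Even-numbered pulses use the mirror image $Q(x,-y)$.

The real part of $Q$ is a cylindrical lens, produced by a far-detuned beam. The imaginary part comes from a resonant beam with Rabi frequency $\omega_a(\mathbf r,t)$, which couples $|g\rangle$ to an auxiliary level that decays out of the system at a large rate $\kappa$. As in Ref.~\cite{ABJ}, we describe such a beam by the local removal rate $|\omega_a|^2/\kappa$~\cite{Reiter2012}. The required fluence is
\begin{equation}
\int\dd t\,\frac{|\omega_a|^2}{\kappa}=\frac{2\theta}{\hbar}(\Lambda+m\Omega_yxy)_+ .
\end{equation}
This is a nonnegative intensity pattern, which a micromirror device can project~\cite{Gauthier2016}.

\subsection{Engineering the field without adiabatic following}
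\label{sec:engineering}

The scheme works because the target propagator can be written with a single nonunitary factor. With $E=\ee^{-\ii\Hinv\tau/2\hbar}$, Appendix~\ref{app:propagator} gives
\begin{equation}
U(\tau)=E\,\Phi\,\ee^{-\theta xp_y/\hbar}E,\quad
\Phi=\exp\!\left(-\frac{\ii p_y^2\sinh\omega\tau}{2m\omega\hbar}\right).
\label{eq:factor}
\end{equation}
The same propagator appears as an integral kernel in Ref.~\cite{ABJ}. The form~\eqref{eq:factor} displays its singular values.

Each interval is half a period of $H_y$. The first quarter period maps momentum onto position. The half period is $\ee^{-\ii H_y\tau/\hbar}=-\ii\mathcal P$, where $\mathcal P$ is the reflection $y\to-y$. Therefore
\begin{equation}
\ee^{-\ii H_y\tau/2\hbar}M(x,y)\,\ee^{-\ii H_y\tau/2\hbar}
=-\ii\mathcal P\,M\!\left(x,\frac{p_y}{m\Omega_y}\right).
\end{equation}
The first interval produces $-\ii\mathcal PK$, where
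\begin{equation}
K=E\,\Phi\,\min\!\left\{1,\ee^{-\theta(\Lambda+xp_y)/\hbar}\right\}E .
\label{eq:K}
\end{equation}
The $j$th interval produces $-\ii\mathcal P^{j}K\mathcal P^{j-1}$, so $n$ intervals produce $(-\ii\mathcal P)^nK^n$. The prefactor inverts the image for odd $n$, as a lens system does. We absorb it in the labeling of the $y$ axis.

Comparing Eqs.~\eqref{eq:factor} and \eqref{eq:K} gives our central result. For every state $\psi$ such that $E\psi$ lies in the window~\eqref{eq:window},
\begin{equation}
K\psi=\ee^{-\Gamma_0\tau/2}\,U(\tau)\psi,\qquad
\Gamma_0=\Gamma_*\frac{\sinh(\omega\tau/2)}{\omega\tau/2}.
\label{eq:exact}
\end{equation}
This is an identity for all $\tau$ and $\Bcal$. It involves no expansion in a gap, a driving frequency, or the field strength. Its loss cannot be lowered, because the norm of $U(\tau)$ on these states is $\ee^{\theta\Lambda/\hbar}=\ee^{\Gamma_0\tau/2}$. As $\tau\to0$, the observation times $n\tau$ become dense and $\Gamma_0$ tends to the threshold~\eqref{eq:threshold}.

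The projected Hamiltonian of Ref.~\cite{ABJ} has an additional curl-free component $A_x$. Before linearization, and apart from the background loss, it equals $fHf^{-1}$ with $f(x)=(1+\eta^2x^2)^{1/4}$. To reproduce that gauge on $|x|\le L$, one applies the absorber $1/f(x)$ at the start and $f(x)/f(L)$ at the end. This costs a time-independent factor $(1+\eta^2L^2)^{-1/2}$ in population.

\subsection{Optimal fidelity and survival}
\label{sec:optimal}

A general wavepacket has tails outside the window, so $\Lambda$ trades accuracy against atom number. Let $\psi_0$ be a normalized state for which $U(\tau)\psi_0$ is normalizable. Brackets $\langle\cdot\rangle$ will denote averages over the density $\rho(x,p_y)=|E\psi_0|^2$. We define
\begin{equation}
w=\ee^{-2\theta xp_y/\hbar},\qquad W=\ee^{2\theta\Lambda/\hbar}=\ee^{\Gamma_0\tau}.
\end{equation}
The surviving fraction after one interval is $N=\|K\psi_0\|^2$. The fidelity $F$ is the squared overlap of the normalized states $K\psi_0$ and $U(\tau)\psi_0$. Equations~\eqref{eq:factor} and \eqref{eq:K} give
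\begin{equation}
N(W)=\frac{\langle\min(w,W)\rangle}{W},\quad
F(W)=\frac{\big\langle\sqrt{w\min(w,W)}\big\rangle^2}{\langle w\rangle\langle\min(w,W)\rangle}.
\label{eq:NF}
\end{equation}
As $\Lambda$ runs over the real line, $N$ takes every value between $0$ and $1$.

One known input cannot serve as a benchmark, since the corresponding output could be prepared without loss. We therefore use the family
\begin{equation}
\psi_z=E^\dagger z\,E\psi_0,\qquad z=\ee^{\ii S(x,p_y)},
\label{eq:family}
\end{equation}
where $S$ is any real polynomial of degree at most two. If $\psi_0$ is Gaussian, these are precisely the Gaussian wavepackets with the same density $\rho$. They differ by displacements and chirps of unrestricted size. The pulsed scheme gives the values~\eqref{eq:NF} for all of them.

We compare it with an arbitrary quantum operation, that is, a completely positive and trace-nonincreasing map on the state of one atom. This class allows any number of internal levels, any time dependence, measurements with feedback, and the encoding of the output in a dressed state. Appendix~\ref{app:optimal} proves the following statement.

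\emph{If a quantum operation leaves a surviving fraction of at least $N(W)$ for every $\psi_z$, then the infimum over $z$ of its fidelity with $U(\tau)\psi_z$ is at most $F(W)$.}

The pulse~\eqref{eq:Q} does not depend on $\psi_0$. The same pulse is thus optimal for every initial density at once.

\section{Gaussian dynamics and the surviving fraction}
\label{sec:gauss}

We now take the circular packet launched along $y$ that was studied in Ref.~\cite{ABJ},
\begin{equation}
\psi_0=\frac{1}{\sqrt{2\pi}\,\sigma}
\exp\left(\frac{\ii p_{y0}y}{\hbar}-\frac{x^2+y^2}{4\sigma^2}\right).
\label{eq:psi0}
\end{equation}
With $c=\cosh\omega t$ and $s=\sinh\omega t$, we introduce
\begin{equation}
r=\frac{\hbar}{2m\omega\sigma^2},\quad
\mu=\frac{2\sigma p_{y0}}{\hbar},\quad
b=\sqrt{s^2+r^2(c-1)^2},
\label{eq:b}
\end{equation}
and, for $0\le\beta<1$, the increasing function
\begin{equation}
\Ncal(\beta)=\frac{1}{\sqrt{1-\beta^2}}\exp\left[\frac{\mu^2\beta^2}{2(1-\beta^2)}\right].
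\label{eq:Ncal}
\end{equation}
The ideal state has squared norm $\Ncal(b)$ and stops being normalizable at $b=1$. This agrees with Ref.~\cite{ABJ} when $A_x$ is omitted. We assume $0<b<1$ below.

\subsection{Power law for a single pulse}

Let $t=\tau$. For any $\lambda$ with $1<\lambda<1/b$, Appendix~\ref{app:gauss} gives
\begin{subequations}\label{eq:bounds}
\begin{align}
1-F&\le C_\lambda^2\,W^{1-\lambda}\,\Ncal(\lambda b)/\Ncal(b),\\
N&\ge W^{-1}\left[\Ncal(b)-C_\lambda W^{1-\lambda}\Ncal(\lambda b)\right],
\end{align}
\end{subequations}
where $C_\lambda=(\lambda-1)^{\lambda-1}/\lambda^\lambda$. Together with a matching lower bound on $1-F$, these imply
\begin{equation}
N=(1-F)^{\,b/(1-b)+o(1)}\qquad(F\to1).
\label{eq:power}
\end{equation}
By Sec.~\ref{sec:optimal}, no scheme has a smaller exponent. Accuracy thus costs only a power of the infidelity. The exponent diverges as $b\to1$, which gives an operational meaning to the finite breakdown time found in Ref.~\cite{ABJ}.

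\subsection{Comparison for the launched packet}
\label{sec:numbers}

Reference~\cite{ABJ} uses $k_R\sigma=3/\sqrt2$, $\eta=0.05k_R$, and $p_{y0}=0.75\hbar k_R$. These values give $r=20/9$, $\mu^2=81/8$, and $\omega=0.1\omega_R$, where $\omega_R=\hbar k_R^2/(2m)$. At $\omega_Rt=2$ we have $b\simeq0.2062$, $\Ncal(b)\simeq1.280$, and $\Ncal(3b)\simeq29.37$. With $\lambda=3$ and $W=8$ or $W=80$, Eq.~\eqref{eq:bounds} yields, respectively,
\begin{equation}
\begin{aligned}
1-F&<8\times10^{-3},& N&>0.15,\\
1-F&<8\times10^{-5},& N&>0.015.
\end{aligned}
\label{eq:numbers}
\end{equation}

For the adiabatic scheme we take $L=3\sigma$ as an illustration, so that $\Gamma_0t\ge0.636\,\Omega_0/\omega_R$. The mean Doppler shift is $3\omega_R$, and a perturbative estimate of the population in the other dressed state is $(3\omega_R/\Omega_0)^2$. Errors comparable to those in Eq.~\eqref{eq:numbers} then call for $\Omega_0=30\omega_R$ and $300\omega_R$. The corresponding surviving fractions are below $10^{-8}$ and $10^{-82}$.

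\subsection{Repeated pulses}

The power-law cost persists when the time $t=n\tau$ is divided into arbitrarily many intervals. Let
\begin{equation}
b'=2\sinh(\omega t/2)\sqrt{c^2+r^2s^2},
\end{equation}
and choose any $\nu>0$ with $b+\nu b'<1$. Appendix~\ref{app:gauss} shows that
\begin{equation}
\big\|\ee^{\Gamma_0t/2}K^n\psi_0-U(t)\psi_0\big\|
\le\frac{\sqrt{\Ncal(b+\nu b')}}{\nu}\,\ee^{-\nu\Gamma_0t/2}
\label{eq:many}
\end{equation}
for every $n$. At large $\Gamma_0$ the infidelity is therefore $O(\ee^{-\nu\Gamma_0t})$, while $N\sim\Ncal(b)\ee^{-\Gamma_0t}$. A suitable $\nu$ exists at all times for which the ideal packet is normalizable.

\section{Time-independent scheme}
\label{sec:static}

The threshold $\Gamma_*$ can also be reached without pulses, by sensing $p_y$ through the Doppler shift. Let $H_{\rm h}=\Hinv+p_y^2/(2m)$. We couple $|g\rangle$ to finitely many pairs of lossy levels $|a_{j\pm}\rangle$:
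\begin{align}
H_{\rm st}={}&H_{\rm h}\one
+\hbar\sum_{j,\pm}\left(\Delta_{j\pm}-\frac{\ii\kappa}{2}\right)|a_{j\pm}\rangle\langle a_{j\pm}|\notag\\
&+\hbar\sum_{j,\pm}\left[g_j(x)\,\ee^{\pm\ii ky}|a_{j\pm}\rangle\langle g|+\mathrm{H.c.}\right].
\label{eq:Hst}
\end{align}
The detunings, linewidth, and real couplings are
\begin{equation}
\Delta_{j\pm}=-\frac{\hbar k^2}{2m}\mp\frac{kp_j}{m},\quad
\kappa=\frac{2kp_{\rm w}}{m},\quad
g_j=\sqrt{\frac{k}{4\pi m}}\,u_j .
\label{eq:stpar}
\end{equation}
Both members of a pair are resonant at $p_y=p_j$, but their beams counterpropagate. Their momentum-dependent light shifts cancel, while their absorption profiles add. The resulting removal rate is
\begin{equation}
\gamma_{\rm st}=\sum_ju_j^2(x)\,\ell(p_y-p_j),\qquad
\ell(p)=\frac{p_{\rm w}/\pi}{p^2+p_{\rm w}^2}.
\label{eq:gst}
\end{equation}
These sums approximate any continuous nonnegative function of $x$ and $p_y$ on bounded sets. We use them to approximate $\gamma_+$, with $\Gamma_0=\Gamma_*$ in Eq.~\eqref{eq:gamma}.

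Let $\psi(t)=\ee^{-\Gamma_*t/2}U(t)\psi_0$ be a normalizable Gaussian solution. Let $\Psi(t)$ evolve under the full Hamiltonian~\eqref{eq:Hst} from $\psi_0|g\rangle$. Appendix~\ref{app:static} proves that, for every $\epsilon>0$, one can choose the channels and then $k$ so that
\begin{equation}
\big\|\Psi(t)-\psi(t)|g\rangle\big\|
\le\frac12\int_0^t\dd t'\,\|\gamma_-\psi(t')\|+\epsilon .
\label{eq:sterror}
\end{equation}
The integral involves only the part of the wavefunction outside the window. In contrast to Eq.~\eqref{eq:ratio}, the background rate stays at $\Gamma_*$ as $\epsilon\to0$. For the packet~\eqref{eq:psi0}, the bound~\eqref{eq:many} also holds for $\Psi(t)$, up to an arbitrarily small additional term.

The construction extends to any linear imaginary vector potential, including the symmetric gauge and the linearized model of Ref.~\cite{ABJ}. It also allows a harmonic trap and a state-independent real magnetic field, such as that due to rotation. It then gives the complex fields of Ref.~\cite{MontagLandau} (Appendix~\ref{app:gauges}). We do not claim optimal loss for these other gauges.

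\section{Validity of the pulsed model}
\label{sec:validity}

Equation~\eqref{eq:exact} assumes instantaneous pulses and a sharp window edge. Both idealizations can be relaxed at fixed $\Gamma_0$. First, we replace the absorbing exponent in Eq.~\eqref{eq:Q} by a smooth, nonnegative function of $xy$ that is bounded together with its derivatives. This can be done while changing $M$ by an arbitrarily small amount at every point, and hence in operator norm.

Second, we spread the pulse over a time $\delta$, during which the Hamiltonian is $H_0+Q/\delta$. Let $\varphi$ be the state entering the pulse, and put
\begin{equation}
J=\max_{0\le u\le1}\big\|H_0\,\ee^{-\ii uQ/\hbar}\varphi\big\| .
\end{equation}
For Gaussian inputs and a smoothed mask, all states are Schwartz functions, and $J$ stays bounded as $\delta\to0$. Passive evolution is a contraction, so Duhamel's formula gives $\|\ee^{-\ii(\delta H_0+Q)/\hbar}\varphi-M\varphi\|\le\delta J/\hbar$. Inserting either of the two factors $\ee^{-\ii H_0\delta/2\hbar}$ changes $M\varphi$ by at most $\delta J/2\hbar$. Hence
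\begin{equation}
\big\|\big[\ee^{-\ii(\delta H_0+Q)/\hbar}
-\ee^{-\ii H_0\delta/2\hbar}M\ee^{-\ii H_0\delta/2\hbar}\big]\varphi\big\|
\le\frac{2\delta J}{\hbar}.
\end{equation}
The errors of successive pulses at most add, and their sum should be small compared with $\sqrt N$. Shortening the pulses at fixed fluence removes this error without raising the background loss.

The scheme contains no recoil momentum, so its length scale can be chosen for convenience. For ${}^7$Li with $\sigma=15\,\mu$m, the parameters of Sec.~\ref{sec:numbers} correspond to $\omega\simeq9\,\mathrm{s}^{-1}$, $\tau\simeq22\,$ms, and $\Omega_y\simeq2\pi\times23\,$Hz. The width of the packet along $y$ during the pulse is $\hbar/(2m\Omega_y\sigma)\simeq2\,\mu$m, which is optically resolvable.

\section{Conclusions}
\label{sec:conclusions}

The loss that accompanies an adiabatic imaginary magnetic field grows with the gap, whatever the level structure. The field itself requires much less. One absorbing pulse in a saddle potential gives its propagator exactly on a phase-space window, with the best trade-off between fidelity and survival that any quantum operation can achieve. For Gaussian packets this trade-off is the power law~\eqref{eq:power}.

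The two schemes have different limitations. The pulsed scheme is simple, but it matches the target only at multiples of $\tau$. The time-independent scheme follows it at all times, but high accuracy needs many removal channels and a large photon momentum. The full trade-off curve has been shown to be optimal for one interval of arbitrary length. For repeated pulses and continuous operation we have obtained the limiting rate $\Gamma_*$ and a power law, but not the best exponent. That exponent, the number of channels required, and the effect of interactions remain open.

\appendix

\section{Loss of an adiabatic dressed state}
\label{app:adiabatic}

We use positivity of the decay matrix $G=\ii(V-V^\dagger)/\hbar$, as in the Lee-Wolfenstein bound on the overlap of decaying states~\cite{Lee1965}. Note that $\langle\chi|G|\chi\rangle=\Gamma$. Put $d=P_\perp\partial\chi$, and let $u\perp\chi$ solve $P_\perp(V-\varepsilon)u=d$. Then $\|u\|\le k_{\rm d}/(\hbar\Omega_{\rm g})$ and
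\begin{equation}
(V-\varepsilon)u=d+\langle\chi|V|u\rangle\chi .
\end{equation}
Applying $\langle\chi^{\rm L}|$ and using $\langle\chi|V^\dagger|u\rangle=0$, we find
\begin{equation}
\langle\chi^{\rm L}|d\rangle=-\langle\chi|V|u\rangle=\ii\hbar\langle\chi|G|u\rangle .
\end{equation}
In $A=\ii\hbar\langle\chi|\partial\chi\rangle+\ii\hbar\langle\chi^{\rm L}|d\rangle$ the first term is real. The Cauchy-Schwarz inequality for $G\ge0$ therefore gives
\begin{equation}
(\im A)^2\le\hbar^4\,\Gamma\,\langle u|G|u\rangle .
\end{equation}
Since $\langle u|V|u\rangle=\varepsilon\|u\|^2+\langle u|d\rangle$, we also have
\begin{equation}
\langle u|G|u\rangle=\Gamma\|u\|^2-\frac2\hbar\im\langle u|d\rangle
\le\frac{k_{\rm d}^2}{\hbar^2}\left(\frac{\Gamma}{\Omega_{\rm g}^2}+\frac{2}{\Omega_{\rm g}}\right).
\end{equation}
Thus $(\im A/\hbar k_{\rm d})^2\le(1+\Gamma/\Omega_{\rm g})^2-1$, which is Eq.~\eqref{eq:nogo}.

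Equality holds for the two-level coupling $\ee^{\ii k_{\rm d}y\sigma_x}V_0\,\ee^{-\ii k_{\rm d}y\sigma_x}$, where $\sigma_x$ is the Pauli matrix and
\begin{equation}
V_0=-\frac{\ii\hbar\Gamma}{2}\one+\hbar
\begin{pmatrix}0&\sqrt{\Gamma(\Gamma+2\Omega_{\rm g})}\\0&-\ii\Omega_{\rm g}\end{pmatrix}.
\end{equation}
Its decay matrix has positive trace and zero determinant, and $A_y=\ii\hbar k_{\rm d}\sqrt{\Gamma(\Gamma+2\Omega_{\rm g})}/\Omega_{\rm g}$.

\section{Exact propagator}
\label{app:propagator}

Under $\Hinv$, the Heisenberg position operator is $x_t=cx+sp_x/(m\omega)$. We define
\begin{equation}
X_t=\omega\int_0^t\dd t'\,x_{t'}=sx+\frac{c-1}{m\omega}p_x
=2\sinh\frac{\omega t}{2}\;x_{t/2}
\label{eq:X}
\end{equation}
and claim that
\begin{equation}
U(t)=\ee^{-\ii\Hinv t/\hbar}\,Z_t,\quad
Z_t=\exp\left(-\frac{p_yX_t}{\hbar}-\frac{\ii sp_y^2}{2m\omega\hbar}\right).
\label{eq:U}
\end{equation}
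The commutator $[X_t,\dot X_t]=\ii\hbar(c-1)/m$ is a number, so
\begin{align}
\ii\hbar\dot Z_t&=\left[-\ii p_y\dot X_t-\frac{(c-1)p_y^2}{2m}+\frac{cp_y^2}{2m}\right]Z_t\notag\\
&=\left[\frac{p_y^2}{2m}-\ii\omega x_tp_y\right]Z_t .
\end{align}
This is the Schr\"odinger equation for $H$ in the interaction picture of $\Hinv$. The last form of $X_t$ in Eq.~\eqref{eq:X} turns Eq.~\eqref{eq:U} into Eq.~\eqref{eq:factor}. The composition law $U(\tau)U(t)=U(t+\tau)$ follows from the Baker-Campbell-Hausdorff formula and
\begin{multline}
[X_{t+\tau}-X_t,X_t]\\
=-\frac{\ii\hbar}{m\omega}\left[\sinh\omega(t+\tau)-\sinh\omega t-\sinh\omega\tau\right].
\end{multline}
At fixed $p_y$, every factor maps Gaussians in $x$ to Gaussians, so these steps are valid on their linear combinations. By closure, Eq.~\eqref{eq:factor} defines $U(\tau)$ on every state for which the result is normalizable.

\section{Optimality among all quantum operations}
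\label{app:optimal}

\subsection{Averaging over the input family}

Write $\mathbf q=(x,p_y)$ in fixed units, and put $\varphi=E\psi_0$ and $\tilde\varphi=\sqrt{w/\langle w\rangle}\,\varphi$. We absorb the unitary factors of Eq.~\eqref{eq:factor} into the operation $\Ecal$. Its task is then to map $z\varphi$ to $z\tilde\varphi$. If the output space contains further internal states, we project onto the subspace that encodes the target. This keeps the overlap with the target and does not increase the trace.

Let $N_z\ge N(W)$ be the surviving fraction for the input $z\varphi$, before this projection. Let $F_0$ be the infimum of the fidelities. With $\Ecal_z(\varrho)=z^\dagger\Ecal(z\varrho z^\dagger)z$, we have
\begin{equation}
\langle\tilde\varphi|\Ecal_z(|\varphi\rangle\langle\varphi|)|\tilde\varphi\rangle\ge F_0N_z,\quad
\operatorname{tr}\Ecal_z(|\varphi\rangle\langle\varphi|)\le N_z .
\end{equation}
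The phases $z$ form an abelian group. Bounded functions on this group therefore have an invariant mean, that is, a positive, normalized, translation-invariant linear average. The same device is used for cloning in Ref.~\cite{Cerf2005}.

We define $\bar\Ecal(\varrho)$ by averaging each matrix element of $\Ecal_z(\varrho)$. This map is linear and positive. It does not increase the trace, since finite sums of diagonal elements commute with the mean. Let $\bar N\ge N(W)$ be the mean of $N_z$. Then $\bar\varrho=\bar\Ecal(|\varphi\rangle\langle\varphi|)$ obeys
\begin{equation}
\langle\tilde\varphi|\bar\varrho|\tilde\varphi\rangle\ge F_0\bar N,\qquad
\operatorname{tr}\bar\varrho\le\bar N .
\label{eq:averaged}
\end{equation}
By invariance of the mean, the dual map on bounded operators satisfies
\begin{equation}
\bar\Ecal^*(z^\dagger Oz)=z^\dagger\bar\Ecal^*(O)z .
\label{eq:covariant}
\end{equation}

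\subsection{The averaged operation is a filter}

Let $T_{\mathbf a}$ be the translation $(T_{\mathbf a}\varphi)(\mathbf q)=\varphi(\mathbf q+\mathbf a)$. A linear phase $z=\ee^{\ii\bm\alpha\cdot\mathbf q}$ gives $z^\dagger T_{\mathbf a}z=\ee^{\ii\bm\alpha\cdot\mathbf a}T_{\mathbf a}$. By Eq.~\eqref{eq:covariant}, the operator $\bar\Ecal^*(T_{\mathbf a})T_{\mathbf a}^\dagger$ commutes with all linear phases. It is therefore multiplication by a bounded function $f_{\mathbf a}(\mathbf q)$. In particular, $f_0=\bar\Ecal^*(\one)$ satisfies $0\le f_0\le1$.

A quadratic phase $z=\ee^{\ii\mathbf q\cdot C\mathbf q/2}$, with $C$ real and symmetric, gives $z^\dagger T_{\mathbf a}z=\ee^{\ii\mathbf a\cdot C\mathbf a/2}\ee^{\ii\mathbf q\cdot C\mathbf a}T_{\mathbf a}$. For $\mathbf a\ne0$, every vector $\bm\alpha$ equals $C\mathbf a$ for some such $C$. Equation~\eqref{eq:covariant} then yields
\begin{equation}
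\bar\Ecal^*\big(\ee^{\ii\bm\alpha\cdot\mathbf q}T_{\mathbf a}\big)
=\ee^{\ii\bm\alpha\cdot\mathbf q}\,\bar\Ecal^*(T_{\mathbf a}).
\end{equation}
As the dual of a bounded map on trace-class operators, $\bar\Ecal^*$ is weak-$*$ continuous. Letting $\mathbf a\to0$ at fixed $\bm\alpha$ gives $\bar\Ecal^*(\ee^{\ii\bm\alpha\cdot\mathbf q})=\ee^{\ii\bm\alpha\cdot\mathbf q}f_0$. This fixes the Fourier transform of the density of $\bar\varrho$ in $\mathbf q$, and that density is $f_0\rho$.

\subsection{The best filter}

Write $\bar\varrho=\sum_l|v_l\rangle\langle v_l|$, so that $\sum_l|v_l(\mathbf q)|^2=f_0\rho$. Minkowski's inequality gives
\begin{equation}
\langle\tilde\varphi|\bar\varrho|\tilde\varphi\rangle
\le\left(\int\dd^2q\,|\tilde\varphi|\sqrt{f_0\rho}\right)^2
=\frac{\langle\sqrt{wf_0}\rangle^2}{\langle w\rangle}.
\end{equation}
Put $h=\sqrt{f_0N(W)/\bar N}$, so that $0\le h\le1$. Equation~\eqref{eq:averaged} becomes
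\begin{equation}
F_0\le\frac{\langle h\sqrt w\rangle^2}{N(W)\langle w\rangle},\qquad
\langle h^2\rangle\le N(W).
\label{eq:F0}
\end{equation}
The remaining maximization is a continuous version of the one in Ref.~\cite{Chiribella2017}. At each point, $2h\sqrt{w/W}-h^2$ is maximal on $0\le h\le1$ at $h_*=\min(1,\sqrt{w/W})$. Since $\langle h^2\rangle\le N(W)=\langle h_*^2\rangle$, it follows that $\langle h\sqrt w\rangle\le\langle h_*\sqrt w\rangle$. Inserting $h_*$ in Eq.~\eqref{eq:F0} gives $F_0\le F(W)$.

\section{Gaussian estimates}
\label{app:gauss}

In the state~\eqref{eq:psi0}, a real combination $X$ of $x$ and $p_x$ is a centered Gaussian variable, independent of $p_y$. If its standard deviation is $\beta\sigma$, then $2p_yX/\hbar$ is distributed as $\beta\xi(\zeta+\mu)$, with $\xi$ and $\zeta$ independent standard normal variables. Integrating over $\xi$ and then over $\zeta$ gives
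\begin{equation}
\|\ee^{-p_yX/\hbar}\psi_0\|^2=\Ncal(\beta).
\label{eq:moment}
\end{equation}
By Eq.~\eqref{eq:X}, the standard deviation of $X_t$ is $b\sigma$.

\subsection{Single pulse}

Here $w$ is distributed as $\ee^{-b\xi(\zeta+\mu)}$, and $\langle w^\lambda\rangle=\Ncal(\lambda b)$. The infidelity is the squared distance from the normalized target to the line spanned by $K\psi_0$. Using the point $\sqrt{W/\langle w\rangle}\,K\psi_0$ on this line, and rewriting Eq.~\eqref{eq:NF} for $N$, we obtain
\begin{equation}
1-F\le\frac{\langle(\sqrt w-\sqrt W)_+^2\rangle}{\langle w\rangle},\quad
N=\frac{\langle w\rangle-\langle(w-W)_+\rangle}{W}.
\end{equation}
The elementary bound $(u-1)_+\le C_\lambda u^\lambda$, applied to $u=\sqrt{w/W}$ and $u=w/W$, gives Eq.~\eqref{eq:bounds}.

For the converse, let $\mathbb P$ be the probability with density $w\rho/\langle w\rangle$, and put $Y=\min(1,\sqrt{W/w})$. With moments taken under $\mathbb P$, Eq.~\eqref{eq:NF} reads $1-F=\operatorname{Var}(Y)/\mathbb E(Y^2)\ge\operatorname{Var}(Y)$. Since $Y=1$ for $w\le W$ and $Y\le1/2$ for $w\ge4W$,
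\begin{equation}
1-F\ge\tfrac14\,\mathbb P(w\le W)\,\mathbb P(w\ge4W).
\end{equation}
The first probability tends to one as $W\to\infty$. The event $w\ge4W$ occurs whenever both $-\xi$ and $\zeta+\mu$ exceed $\sqrt{\ln(4W)/b}$. Under $\rho$, this has probability $W^{-1/b+o(1)}$. Hence $1-F\ge W^{1-1/b+o(1)}$.

Letting $\lambda$ approach $1/b$ in Eq.~\eqref{eq:bounds} gives an upper bound with the same exponent. Since $WN\to\Ncal(b)$, Eq.~\eqref{eq:power} follows.

\subsection{Repeated pulses and continuous removal}

Let $v=\ee^{-\theta(\Lambda+xp_y)/\hbar}$ and $t_j=j\tau$. Equations~\eqref{eq:factor} and \eqref{eq:K} give $\ee^{-\Gamma_0\tau/2}U(\tau)-K=E\Phi\,(v-1)_+E$. Because $\|K\|\le1$, a telescoping sum yields
\begin{multline}
\|K^n\psi_0-\ee^{-\Gamma_0t/2}U(t)\psi_0\|\\
\le\sum_{j=0}^{n-1}\ee^{-\Gamma_0t_j/2}\,\|(v-1)_+EU(t_j)\psi_0\| .
\end{multline}
We use $(v-1)_+\le v^{n_j}/n_j$ with $n_j=(1+\nu)n-j\ge\nu n+1$. We then insert Eq.~\eqref{eq:U} and merge the two real exponentials, which produces only a phase. The $j$th term is at most
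\begin{equation}
\frac{\ee^{-(1+\nu)\Gamma_0t/2}}{\nu n}\,\|\ee^{-p_yX/\hbar}\psi_0\|,\quad
X=X_{t_j}+n_j\theta\,x_{t_j+\tau/2}.
\end{equation}

The coefficients of $x$ and $p_x$ in $x_{t'}$ are nonnegative and increase with $t'$. Moreover, $X_t-X_{t_j}=\theta\sum_{l=j}^{n-1}x_{t_l+\tau/2}$ and $n\theta\le2\sinh(\omega t/2)$. Both coefficients of $X$ therefore lie between zero and those of
\begin{equation}
X_t+2\nu\sinh(\omega t/2)\,x_t .
\label{eq:dominant}
\end{equation}
The variables $x$ and $p_x$ are uncorrelated in $\psi_0$, so the standard deviation of $X$ is at most $(b+\nu b')\sigma$. Applying Eq.~\eqref{eq:moment} and summing the $n$ terms gives Eq.~\eqref{eq:many}.

For the integral in Eq.~\eqref{eq:sterror}, we use $\gamma_-/2\le\ee^{-T\gamma/2}/T$ with $T=(1+\nu)t-t'\ge\nu t$. Now $X=X_{t'}+\omega Tx_{t'}$, whose coefficients are again bounded by those of Eq.~\eqref{eq:dominant}. The integral term is therefore at most $\nu^{-1}\ee^{-(1+\nu)\Gamma_*t/2}\sqrt{\Ncal(b+\nu b')}$.

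\section{Elimination of the Doppler channels}
\label{app:static}

\subsection{Error bound}

We treat a slightly more general model. Let $H_{\rm h}=\bm\Pi^2/(2m)+V_{\rm ext}$, where $V_{\rm ext}$ is real and quadratic, and $\bm\Pi=\mathbf p-\mathbf A_{\rm r}$ with $\mathbf A_{\rm r}$ real and linear. The beams of pair $j$ propagate along the unit vectors $\pm\mathbf n_j$. The profiles $u_j(\mathbf r)$ are smooth and bounded, with bounded derivatives.

We write the auxiliary amplitudes as $\ee^{\pm\ii k\mathbf n_j\cdot\mathbf r}a_{j\pm}$. With Eq.~\eqref{eq:stpar}, the Schr\"odinger equation becomes
\begin{subequations}\label{eq:components}
\begin{align}
(\ii\hbar\partial_t-H_{\rm h})\psi_g&=\hbar\sum_{j,\pm}g_ja_{j\pm},\\
(\ii\hbar\partial_t-H_{\rm h})a_{j\pm}&=\hbar D_{j\pm}a_{j\pm}+\hbar g_j\psi_g,
\end{align}
\end{subequations}
where $D_{j\pm}=(k/m)[\pm(\mathbf n_j\cdot\bm\Pi-p_j)-\ii p_{\rm w}]$. The Hermitian parts of $D_{j+}^{-1}$ and $D_{j-}^{-1}$ cancel, leaving
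\begin{equation}
\sum_{j,\pm}g_jD_{j\pm}^{-1}g_j=\frac{\ii}{2}\gamma_{\rm st},\quad
\gamma_{\rm st}=\sum_ju_j\,\ell(\mathbf n_j\cdot\bm\Pi-p_j)\,u_j .
\end{equation}

Let $\psi(t')$ be a Gaussian solution for $H_{\rm h}-\ii\hbar\gamma/2$ on $0\le t'\le t$. We insert the trial state $\psi_g=\psi$, $a_{j\pm}=-D_{j\pm}^{-1}g_j\psi$ into Eq.~\eqref{eq:components}. Each $a_{j\pm}$ is $k^{-1/2}$ times a Schwartz function that is smooth in time and independent of $k$. The first equation is violated by $-\ii\hbar(\gamma-\gamma_{\rm st})\psi/2$. The second is violated by $(\ii\hbar\partial_t-H_{\rm h})a_{j\pm}=O(k^{-1/2})$.

The Hamiltonian $H_{\rm st}$ is a bounded dissipative perturbation of a self-adjoint operator, so it generates contractions. Duhamel's formula gives
\begin{equation}
\big\|\Psi(t)-\psi(t)|g\rangle\big\|
\le\frac12\int_0^t\dd t'\,\|(\gamma-\gamma_{\rm st})\psi\|+\frac{C_0}{\sqrt k}.
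\label{eq:duhamel}
\end{equation}
The constant $C_0$ includes the auxiliary amplitudes at times $0$ and $t$. It depends on the channels and on $\psi$, but not on $k$.

\subsection{Choice of channels}

For Eq.~\eqref{eq:H} we take $\mathbf A_{\rm r}=0$ and $\mathbf n_j=\mathbf e_y$. Choose smooth, compactly supported functions $u(x,p)$ with $u^2\le\gamma_+$ and $u^2\to\gamma_+$ pointwise. By dominated convergence, $\int_0^t\dd t'\,\|(\gamma_+-u^2)\psi\|$ can be made arbitrarily small.

For such a $u$, put $p_j=j\,\Delta p$ and $u_j(x)=\sqrt{\Delta p}\,u(x,p_j)$. Only finitely many $u_j$ are nonzero. Equation~\eqref{eq:gst} is then a Riemann sum for the convolution of $u^2$ with $\ell$. It converges uniformly to $u^2$ when first $\Delta p\to0$ and then $p_{\rm w}\to0$. Finally we take $k$ large. Since $\gamma-\gamma_+=-\gamma_-$, Eq.~\eqref{eq:duhamel} gives Eq.~\eqref{eq:sterror}.

\subsection{Other gauges and complex fields}
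\label{app:gauges}

Let $\mathbf A=\mathbf A_{\rm r}+\ii\mathbf A'$ be any linear complex vector potential. We include $-\mathbf A'^2/(2m)$ in $V_{\rm ext}$. The required removal operator is
\begin{equation}
\gamma=\Gamma_0+\frac{\mathbf A'\cdot\bm\Pi+\bm\Pi\cdot\mathbf A'}{m\hbar}.
\end{equation}
On a bounded region, choose constants $\bar A_l>\max|A'_l|$ for $l=x,y$, and put $v_{l\pm}^2=(\bar A_l\pm A'_l)/2$. The identity $v\Pi_lv=(v^2\Pi_l+\Pi_lv^2)/2$ shows that, in this region,
\begin{equation}
\gamma=\frac{2}{m\hbar}\sum_{l,\pm}v_{l\pm}(P\pm\Pi_l)\,v_{l\pm},\quad
\Gamma_0=\frac{2P(\bar A_x+\bar A_y)}{m\hbar}.
\end{equation}
We cut off $v_{l\pm}$ smoothly outside the region and replace $P\pm\Pi_l$ by its positive part. Call the resulting operator $\gamma'$.

Approximating $(P\pm\Pi_l)_+$ by sums of Lorentzians as above gives $\gamma_{\rm st}\psi\to\gamma'\psi$. Equation~\eqref{eq:sterror} then holds with $\gamma_-$ replaced by $\gamma'-\gamma$. This remaining error comes only from positions outside the region and from components of $v_{l\pm}\psi$ with $|\Pi_l|>P$. The background rate $\Gamma_0$ is again independent of $\epsilon$.

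\begin{thebibliography}{99}

\bibitem{Ashida2020} Y. Ashida, Z. Gong, and M. Ueda, Adv. Phys. \textbf{69}, 249 (2020).

\bibitem{Bergholtz2021} E. J. Bergholtz, J. C. Budich, and F. K. Kunst, Rev. Mod. Phys. \textbf{93}, 015005 (2021).

\bibitem{Hatano1996} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).

\bibitem{Dalibard2011} J. Dalibard, F. Gerbier, G. Juzeli\=unas, and P. \"Ohberg, Rev. Mod. Phys. \textbf{83}, 1523 (2011).

\bibitem{Lin2009} Y.-J. Lin, R. L. Compton, K. Jim\'enez-Garc\'ia, J. V. Porto, and I. B. Spielman, Nature \textbf{462}, 628 (2009).

\bibitem{Sorensen2005} A. S. S{\o}rensen, E. Demler, and M. D. Lukin, Phys. Rev. Lett. \textbf{94}, 086803 (2005).

\bibitem{Goldman2014} N. Goldman and J. Dalibard, Phys. Rev. X \textbf{4}, 031027 (2014).

\bibitem{Tao2025} J. Tao, E. Mercado-Gutierrez, M. Zhao, and I. B. Spielman, Imaginary gauge potentials in a non-Hermitian spin-orbit coupled quantum gas, arXiv:2504.08614.

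\bibitem{Ozawa2024} T. Ozawa and T. Hayata, Phys. Rev. B \textbf{109}, 085113 (2024).

\bibitem{MontagLandau} A. Montag and T. Ozawa, Non-Hermitian Landau levels, arXiv:2605.23613.

\bibitem{MontagGeometry} A. Montag and T. Ozawa, Quantum geometrical effects in non-Hermitian systems, arXiv:2512.07264.

\bibitem{Guo2026} L. Guo and H. Jing, Synthesizing arbitrary non-Hermitian Hamiltonian with stochastic Floquet engineering, arXiv:2606.15664.

\bibitem{Liang2026} W. Liang, W. Zhang, and K. Zhang, Spatiotemporal non-Hermitian skin effect with Floquet-engineered ultracold atoms, arXiv:2609.31474.

\bibitem{ABJ} S. Alminas, D. Burba, and G. Juzeli\=unas, Imaginary magnetic fields for ultracold atoms, arXiv:2610.06793.

\bibitem{Shvarchuck2002} I. Shvarchuck \emph{et al.}, Phys. Rev. Lett. \textbf{89}, 270404 (2002).

\bibitem{Murthy2014} P. A. Murthy \emph{et al.}, Phys. Rev. A \textbf{90}, 043611 (2014), arXiv:1408.4680.

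\bibitem{Bernier2021} J. Bernier, Found. Comput. Math. \textbf{21}, 1401 (2021).

\bibitem{Chiribella2017} G. Chiribella and Y. Yang, Phys. Rev. A \textbf{96}, 022327 (2017), arXiv:1502.00259.

\bibitem{Wuster2017} S. W\"uster and R. El-Ganainy, Phys. Rev. A \textbf{96}, 013605 (2017), arXiv:1610.05080.

\bibitem{Mastiukova2026} A. Mastiukova, Reservoir support sets the minimum loss for non-Hermitian dynamics, arXiv:2609.13496.

\bibitem{Reiter2012} F. Reiter and A. S. S{\o}rensen, Phys. Rev. A \textbf{85}, 032111 (2012).

\bibitem{Gauthier2016} G. Gauthier \emph{et al.}, Optica \textbf{3}, 1136 (2016).

\bibitem{Lee1965} T. D. Lee and L. Wolfenstein, Phys. Rev. \textbf{138}, B1490 (1965).

\bibitem{Cerf2005} N. J. Cerf, O. Kr\"uger, P. Navez, R. F. Werner, and M. M. Wolf, Phys. Rev. Lett. \textbf{95}, 070501 (2005).

\end{thebibliography}

\end{document}
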